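\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VC}{\mathcal{C}}
\newcommand{\joinfosd}{\vee_{\textsc{fosd}}}
\newcommand{\meetfosd}{\wedge_{\textsc{fosd}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Maximal Adjusted Quantiles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Miller showed that a real-valued statistic of distribution functions is join separable, translation equivariant, and lower semicontinuous exactly when it is a maximal adjusted quantile. We give a short, self-contained proof of their theorem, on the domain of all distribution functions and with both of its representations. The main step uses a join of $n-1$ distribution functions, one for each probability level $k/n$, to approximate a given distribution function uniformly within $1/n$. It follows that semicontinuity need only be assumed along uniformly convergent sequences.
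\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of \citet{cm2023}. That theorem concerns statistics, which attach a real number to each distribution function (CDF). A \emph{maximal adjusted quantile} is a statistic that subtracts a handicap $c(\alpha)$ from the $\alpha$-quantile and reports the supremum over $\alpha$. The theorem identifies these statistics by three axioms. The least upper bound of two CDFs under first order stochastic dominance receives the larger of their two values; adding a constant to all outcomes adds it to the statistic; and the statistic is lower semicontinuous. It also gives a second description, in which a fixed curve $\phi$ is slid to the right until it lies below the CDF.

The idea of the proof is as follows. Let $c(\alpha)$ be the supremum of the $\alpha$-quantiles of the CDFs whose statistic is zero. No adjusted quantile of a CDF $F$ can then exceed its statistic. For the other inequality, suppose that all adjusted quantiles of $F$ are less than $t$. At each level $\alpha$, some CDF with statistic $t$ has a higher $\alpha$-quantile than $F$ does. Take the join of these CDFs over the levels $1/n,\dots,(n-1)/n$, and then the meet with $F$. The result has statistic at most $t$, and it differs from $F$ by at most $1/n$ at every point. By semicontinuity, the statistic of $F$ is at most $t$.

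The approximation is indexed by probability levels, which fill a bounded interval, and not by outcomes. One finite grid therefore serves every CDF, whatever its atoms or tails. There is no covering argument, no duality theorem, and no extension from simple distributions to general ones. Constructing $c$ before $\phi$ also disposes of the boundary conditions in the theorem, each of which follows by evaluating the statistic at a single CDF. The only auxiliary result is the familiar inversion of a monotone function, which we prove.

\subsection{Related literature}

The theorem is Theorem 2 of \citet{cm2023}, who trace the join axiom to \citet{kreps1979}. They define $\phi$ as the lower envelope of the CDFs with non-positive statistic. They show that $\phi$ is not identically zero by one limiting construction, and that it is bounded away from one by a two-case argument. A second limiting construction, based on the Lindel\"of property of an open subset of the plane, gives the representation. We keep three of their ideas: a finite join is met with $F$ before passing to the limit; $\phi$ and $c$ are generalized inverses; and the axioms can be read directly from the curve, as they do for their dual theorem. What is different here is the explicit grid approximation, with its uniform error bound, and the treatment of the boundary conditions.

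In finance, statistics of this form are the benchmark-loss values at risk of \citet{bbm2020}. A closely related characterization appears in the first arXiv version of \citet{mww2022}. We know that result from the accounts of \citet{cmww2025} and \citet{kz2024}, and have not examined its proof. The latter account states it under a stronger join axiom, covering infinite families.

Those two papers themselves dispense with translation equivariance, and in that respect are more general than this one. \citet{cmww2025} work with compactly supported distributions. They build a representation on two-point distributions, and extend it first to finite supports and then to compact ones. To reach the present theorem by that route one must extend once more, to unbounded supports, and then extract $c$ and $\phi$. \citet{kz2024} treat general preorders. Their main theorem starts from a countable form of the join axiom, and its proof draws on dual representations of convex monotone functionals on spaces of continuous functions.

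Several of our ingredients are classical. The formula for $c$ is the minimal penalty of the theory of risk measures \citep{fs2016}, and it is used in this setting by \citet{kz2024}. Similar formulas define the rate function in \citet{bryc1990} and the density of a max-plus linear functional in \citet{km1997}. Approximating a function by a finite join of functions, each chosen for its behavior at one point, is the method of \citet{stone1948}. The grid of levels $k/n$ is the one in the usual proof of the Glivenko--Cantelli theorem. No result from any of these works is used below.

\section{Preliminaries}

Write $\F$ for the set of \textbf{distribution functions}: non-decreasing, right-continuous maps $F:\R\rightarrow[0,1]$ with limits $0$ at $-\infty$ and $1$ at $\infty$. Under first order stochastic dominance, the \textbf{join} and \textbf{meet} of $F,G\in\F$ are
\[F\joinfosd G=\min\{F,G\}\qquad\text{and}\qquad F\meetfosd G=\max\{F,G\},\]
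taken pointwise. Both belong to $\F$. For $b\in\R$, the translate $F+b$ is the distribution function $x\mapsto F(x-b)$. We write $F_n\rightarrow F$ for \textbf{weak convergence}, meaning convergence at each point where $F$ is continuous.

For $\alpha\in(0,1)$, the \textbf{$\alpha$-quantile} of $F$ is $\rho_\alpha(F)=\inf\{x:F(x)\geq\alpha\}$. Right-continuity makes this infimum a minimum, so
\begin{equation}\label{eq:quantile}
\rho_\alpha(F)\leq x\iff\alpha\leq F(x).
\end{equation}
In particular, $\alpha\mapsto\rho_\alpha(F)$ is non-decreasing and lower semicontinuous, since its sublevel sets are closed initial segments of $(0,1)$. Also, $\rho_\alpha(F+b)=\rho_\alpha(F)+b$.

The following standard lemma runs \eqref{eq:quantile} in the opposite direction.

\begin{lemma}\label{lem:inverse}
Let $g:(0,1)\rightarrow\R\cup\{\infty\}$ be non-decreasing and lower semicontinuous, and put $g^*(x)=\sup\{\alpha:g(\alpha)\leq x\}$, where $\sup\varnothing=0$. Then $g^*:\R\rightarrow[0,1]$ is non-decreasing and right-continuous, and for $\alpha\in(0,1)$ and $x\in\R$,
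\begin{equation}\label{eq:inverse}
g(\alpha)\leq x\iff\alpha\leq g^*(x).
\end{equation}
If $g$ is real-valued, then $g^*\in\F$ and $\rho_\alpha(g^*)=g(\alpha)$ for every $\alpha$.
\end{lemma}

We include a proof in the appendix.

\section{On the characterization of maximal adjusted quantiles}

A \textbf{statistic} is a function $\rho:\F\rightarrow\R$. The three axioms of \citet{cm2023} are the following, with $F$, $G$, and $F_n$ ranging over $\F$, and $b$ and $t$ over $\R$.

\begin{description}
\item[Join separability:] $\rho(F\joinfosd G)=\max\{\rho(F),\rho(G)\}$.
\item[Lower semicontinuity:] $\rho(F)\leq t$ whenever $F_n\rightarrow F$ and every $\rho(F_n)$ is at most $t$.
\item[Translation equivariance:] $\rho(F+b)=\rho(F)+b$.
\end{description}

The first representation uses a curve. A function $\phi:\R\rightarrow[0,1)$ belongs to $\Phi$ if it is non-decreasing and right-continuous, is zero somewhere, is positive somewhere, and has $\lim_{x\rightarrow\infty}\phi(x)<1$. A statistic belongs to $P^\Phi$ if, for some $\phi\in\Phi$, it equals
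\[\rho^\phi(F)=\min\{t:F(x)\geq\phi(x-t)\text{ for all }x\}.\]

The second uses a handicap. A function $c:(0,1)\rightarrow\R\cup\{\infty\}$ belongs to $\VC$ if it is non-decreasing, is lower semicontinuous, and takes the value $\infty$ somewhere. A statistic belongs to $P^\VC$ if, for some $c\in\VC$, it equals\footnote{Not every $c\in\VC$ yields a real-valued $\rho^c$, although a footnote in \citet{cm2023} suggests otherwise. The exact condition is that $\inf c$ be finite. It is necessary because $\rho^c$ equals $-\inf c$ at the point mass at zero. It is sufficient because $c$ is then finite somewhere, and $\rho^c(F)\leq\rho_\beta(F)-\inf c$ when $c(\beta)=\infty$. The theorem is unaffected, since it concerns a given real-valued $\rho$.}
\[\rho^c(F)=\sup_{\alpha\in(0,1)}\bigl(\rho_\alpha(F)-c(\alpha)\bigr).\]

\begin{theorem}[\citealp{cm2023}]\label{thm:main}
Let $\rho$ be a statistic. Each of these conditions implies the other two:
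\begin{enumerate}
\item $\rho$ is join separable, translation equivariant, and lower semicontinuous.
\item $\rho\in P^\Phi$.
\item $\rho\in P^\VC$.
\end{enumerate}
\end{theorem}

The appendix proves the theorem in the order $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$. The proof appeals to lower semicontinuity only once, and there the sequence converges uniformly. So that axiom may be replaced by a weaker one.

\begin{description}
\item[Uniform-limit semicontinuity:] $\rho(F)\leq t$ whenever $\sup_x|F_n(x)-F(x)|\rightarrow0$ and every $\rho(F_n)$ is at most $t$.
\end{description}

\begin{corollary}\label{cor:uniform}
A join separable and translation equivariant statistic is lower semicontinuous if and only if it satisfies uniform-limit semicontinuity.
\end{corollary}

Corollary~\ref{cor:uniform} is also proved in the appendix.

\section{Conclusion}

The characterization of maximal adjusted quantiles rests on one approximation: a CDF is determined to within $1/n$ by its quantiles at the levels $k/n$. Translation equivariance supplies a comparison CDF at each level, join separability combines them, and semicontinuity removes the error. The remainder of the theorem is a matter of inverting a monotone function.

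\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
The set $\{\alpha:g(\alpha)\leq x\}$ is a closed initial segment of $(0,1)$, so it equals $\{\alpha\in(0,1):\alpha\leq g^*(x)\}$. This is \eqref{eq:inverse}. Hence, for each $\alpha\in(0,1)$, the set $\{x:g^*(x)\geq\alpha\}$ is $[g(\alpha),\infty)$, read as empty if $g(\alpha)=\infty$. So $g^*$ is non-decreasing and upper semicontinuous, and therefore right-continuous. If $g$ is real-valued, each of these sets is a proper half-line with least element $g(\alpha)$. Then $g^*$ has limits $0$ and $1$, and $\rho_\alpha(g^*)=g(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1: (1) implies (3).} Define
\[c(\alpha)=\sup\{\rho_\alpha(G):G\in\F,\ \rho(G)=0\}.\]
By translation equivariance this set is non-empty, and for every $t\in\R$,
\begin{equation}\label{eq:shift}
c(\alpha)+t=\sup\{\rho_\alpha(G):G\in\F,\ \rho(G)=t\}.
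\end{equation}
Taking $t=\rho(F)$ gives $\rho_\alpha(F)-c(\alpha)\leq\rho(F)$ for all $F$ and $\alpha$. Thus $\rho^c\leq\rho$.

\medskip
\textbf{Step One: $c\in\VC$.} As a supremum of quantile functions, $c$ is non-decreasing, lower semicontinuous, and never $-\infty$. If it were real-valued, Lemma~\ref{lem:inverse} would give an $F\in\F$ with $\rho_\alpha(F)=c(\alpha)+1/(1-\alpha)$ for all $\alpha$. Then $\rho(F)\geq\rho^c(F)=\infty$, which is impossible.

\medskip
\textbf{Step Two: $\rho\leq\rho^c$.} Fix $F\in\F$ and a real number $t>\rho^c(F)$. For each $\alpha$ we have $\rho_\alpha(F)<c(\alpha)+t$, so \eqref{eq:shift} provides $G_\alpha\in\F$ with
\[\rho(G_\alpha)=t\qquad\text{and}\qquad\rho_\alpha(G_\alpha)>\rho_\alpha(F).\]
For $n\geq2$, let
\[J_n=\min\{G_{1/n},\dots,G_{(n-1)/n}\}\qquad\text{and}\qquad H_n=\max\{F,J_n\}.\]
Since $H_n\joinfosd J_n=J_n$, join separability gives $\rho(H_n)\leq\rho(J_n)=t$. We claim that
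\begin{equation}\label{eq:uniform}
F(x)\leq H_n(x)\leq F(x)+1/n\qquad\text{for all }x.
\end{equation}
Given $x$, let $\alpha$ be the multiple of $1/n$ with $F(x)<\alpha\leq F(x)+1/n$. It suffices to show that $J_n(x)\leq\alpha$, which is trivial if $\alpha\geq1$. If $\alpha<1$, then \eqref{eq:quantile} gives $x<\rho_\alpha(F)<\rho_\alpha(G_\alpha)$, and by \eqref{eq:quantile} again $J_n(x)\leq G_\alpha(x)<\alpha$. This proves \eqref{eq:uniform}.

So $H_n\rightarrow F$, and lower semicontinuity yields $\rho(F)\leq t$. As $t>\rho^c(F)$ was arbitrary, $\rho(F)\leq\rho^c(F)$.

\bigskip
\textbf{Part 2: (3) implies (2).} Let $\rho=\rho^c$ with $c\in\VC$, and let $\phi=c^*$ be the non-decreasing, right-continuous function of Lemma~\ref{lem:inverse}. Choose $\beta$ with $c(\beta)=\infty$. By \eqref{eq:inverse}, $\phi<\beta<1$ everywhere. The statistic of the point mass at zero is $-\inf c$, so $\inf c$ is finite. By the definition of $c^*$, the function $\phi$ is zero to the left of $\inf c$ and positive to the right of it. Hence $\phi\in\Phi$.

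For $F\in\F$ and $t\in\R$, \eqref{eq:quantile} and \eqref{eq:inverse} give
\begin{align*}
\rho(F)\leq t
&\iff\rho_\alpha(F)\leq c(\alpha)+t\text{ for all }\alpha\\
&\iff c(\alpha)\leq x-t\text{ implies }\rho_\alpha(F)\leq x,\text{ for all }\alpha\text{ and }x\\
&\iff\alpha\leq\phi(x-t)\text{ implies }\alpha\leq F(x),\text{ for all }\alpha\text{ and }x\\
&\iff\phi(x-t)\leq F(x)\text{ for all }x.
\end{align*}
The least $t$ satisfying the last condition therefore exists and equals $\rho(F)$. That is, $\rho=\rho^\phi$.

\bigskip
\textbf{Part 3: (2) implies (1).} Let $\rho=\rho^\phi$ with $\phi\in\Phi$. Because $\phi$ is non-decreasing,
\begin{equation}\label{eq:sublevel}
\rho(F)\leq t\iff F(x)\geq\phi(x-t)\text{ for all }x.
\end{equation}
The right side holds for $\min\{F,G\}$ exactly when it holds for both $F$ and $G$, which gives join separability. It holds for the pair $(F+b,t+b)$ exactly when it holds for $(F,t)$, which gives translation equivariance.

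Finally, let $F_n\rightarrow F$ with $\rho(F_n)\leq t$ for all $n$, and fix $x$. At each continuity point $y>x$ of $F$,
\[F(y)=\lim_nF_n(y)\geq\phi(y-t)\geq\phi(x-t).\]
Continuity points are dense, so we may let $y$ decrease to $x$ through them and obtain $F(x)\geq\phi(x-t)$. By \eqref{eq:sublevel}, $\rho(F)\leq t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Uniform convergence implies weak convergence, which gives one direction. For the other, Part 1 above applies semicontinuity only to the sequence $H_n$, and this converges uniformly by \eqref{eq:uniform}. So uniform-limit semicontinuity is enough to give $\rho\in P^\VC$. Parts 2 and 3 then show that $\rho$ is lower semicontinuous.
\end{proof}

\end{document}
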